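\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{wq}{Wilkerson's question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cp}{^{\wedge}_p}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\hocolim}{hocolim}

\title{Telescopes of finite groups and the fusion systems of $p$-compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Up to $p$-completion, the classifying space of a compact Lie group is a mapping telescope of classifying spaces of finite groups. C.~Wilkerson asked whether this remains true for all $p$-compact groups. We show that it does not, and we determine the connected $p$-compact groups for which it does. There are counterexamples at the prime $2$ and at every prime $p\geq 5$, and there is no connected one at the prime $3$. The main step is to show that such a telescope always forces the fusion system to be sequentially realizable in the sense of Broto, Levi and Oliver. We also answer, in the negative, a companion question of C.~Broto on lifting maps to a finite stage of a telescope.
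\end{abstract}

\maketitle

\section{Introduction}

A $p$-compact group $X$ is given by a connected $p$-complete space $BX$ whose loop space $X=\Omega BX$ has finite mod $p$ cohomology; see Dwyer and Wilkerson \cite{DW3}. Besides the completions of compact connected Lie groups there are exotic examples, such as the $2$-compact group $DI(4)$ of \cite{DW2}.

Friedlander and Mislin \cite{FM} proved that compact Lie groups can be approximated, at a prime $p$, by finite groups. For instance $BU(n)$ has the mod $p$ homology of the union of the spaces $BGL_n(\mathbb{F}_{\ell^{i!}})$, for any prime $\ell\neq p$. Broto and M{\o}ller \cite{BM} later approximated every $1$-connected $p$-compact group by $p$-local finite groups, which need not come from actual groups. This led Wilkerson to the following question, recorded by Broto in \cite[Question 1.1]{PS}.

\begin{wq}
Given a $p$-compact group $X$, is there a sequence of finite groups and homomorphisms $G_0\to G_1\to\cdots$ such that $(\hocolim_i BG_i)\cp\simeq BX$?
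\end{wq}

When there is one, we call $X$ a \emph{telescope of finite groups}. Broto added a second question \cite[Question 1.2]{PS}. If $BX$ is written as a telescope of $p$-local finite groups, does every map $BG\cp\to BX$, with $G$ finite, factor through one of the stages?

The closest earlier result is due to Broto, Levi and Oliver \cite{BLO3}. They determined the simple $p$-compact groups whose fusion system is \emph{sequentially realizable}, that is, an increasing union of fusion systems of finite groups (see Section~\ref{seq}). In such a union the Sylow subgroups of the finite groups are, by definition, subgroups of the Sylow subgroup of $X$. Wilkerson's question makes no such assumption. The groups $G_i$ may have unbounded $p$-rank, and the cohomology of $BX$ may appear only in the limit.

\begin{remark}
Throughout, $H^*$ is cohomology with coefficients in $\Fp$, a \emph{mod $p$ equivalence} is a map inducing an isomorphism on $H^*$, and $W\cp$ is the Bousfield--Kan completion of $W$. Brackets denote sets of unpointed homotopy classes.
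\end{remark}

\subsection*{The main result}

The Weyl group of a connected $p$-compact group is a reflection group over $\Q_p$. Consider the following irreducible ones, in the notation of Shephard and Todd:
\begin{equation}\tag{$*$}
\begin{gathered}
G_{24}\ \text{ at } p=2,\qquad G_{29}\ \text{ at } p=5,\qquad G_{34}\ \text{ at } p=7,\\
G(m,r,n)\ \text{ with } r\mid m\mid p-1,\ r\geq 3 \text{ and } n\geq p .
\end{gathered}
\end{equation}

\begin{theorem}\label{main}
A connected $p$-compact group is a telescope of finite groups if and only if no irreducible factor of its Weyl group is in the list $(*)$.
\end{theorem}

So the answer to Wilkerson's question is no. At $p=2$ a counterexample is $DI(4)$, whose Weyl group is $G_{24}$. At $p\geq5$ one may take the $p$-compact group with Weyl group $G(p-1,p-1,p)$. The list is empty for $p=3$, so every connected $3$-compact group is a telescope of finite groups. For a disconnected group, the condition on the identity component is still necessary (Remark~\ref{disc}); we do not examine whether it is sufficient.

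The answer to Broto's question is also no, even for the circle and even for a telescope of finite groups.

\begin{theorem}\label{circle}
For every prime $p$ there is a sequence of finite groups $G_0\leq G_1\leq\cdots$ with $(\hocolim_i BG_i)\cp\simeq (BS^1)\cp$ such that no essential map $B\Z/p\to (BS^1)\cp$ factors through any of the spaces $(BG_i)\cp$.
\end{theorem}

This example, constructed in Section~\ref{example}, shows the difficulty in Theorem~\ref{main}. The subgroups of $X$ need not be visible in any of the $G_i$. They do become visible in suitable subquotients, and Theorem~\ref{main} follows from this fact, which we prove under a weaker hypothesis.

\begin{theorem}\label{general}
Let $X$ be a $p$-compact group and $\Gamma$ a countable locally finite group. Suppose that there is a map $f\colon B\Gamma\to BX$ whose completion $(B\Gamma)\cp\to BX$ has a right homotopy inverse. Then the fusion system of $X$ is sequentially realizable, and the finite groups that realize it can be taken to be subquotients of $\Gamma$.
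\end{theorem}

The proof uses Lannes' $T$-functor, through Smith theory for towers of $p$-finite spaces. It does not use the classification of finite simple groups. That classification enters Theorem~\ref{main} only through the result we quote from \cite{BLO3}.

\section{Reformulations of Wilkerson's question}

\subsection{Sylow subgroups, kernels and fusion}

A \emph{discrete $p$-toral group} is a group with a normal subgroup $(\Z/p^\infty)^r$ whose quotient is a finite $p$-group. Such a group is countable and locally finite, its subgroups are discrete $p$-toral, and they satisfy the descending chain condition. A finite group has only finitely many homomorphisms to it up to conjugacy \cite[Section 1]{BLO2}.

A $p$-compact group $X$ has a \emph{Sylow subgroup}, which is a discrete $p$-toral group $S$ together with a map $\iota\colon BS\to BX$. The \emph{fusion system} $\F$ of $X$ is the category whose objects are the subgroups of $S$ and whose morphisms are the injections $\varphi\colon Q\to Q'$ with $\iota\circ B\varphi\simeq\iota|_{BQ}$. The group $\pi_1BX$ is a finite $p$-group. We use the following facts from \cite[Section 7]{DW3} and \cite[Theorem 6.3 and Section 10]{BLO2}.

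\begin{proposition}\label{facts}
Let $Q$ be a finite $p$-group.
\begin{enumerate}
\item[(i)] Every map $a\colon BQ\to BX$ is homotopic to $\iota\circ B\rho$ for some homomorphism $\rho\colon Q\to S$. Two homomorphisms $\rho,\rho'$ give homotopic maps if and only if $\rho'=\chi\rho$ for some $\chi\in\Hom_\F(\rho Q,S)$. In particular $\ker a:=\ker\rho$ is well defined.
\item[(ii)] If $K$ is normal in $Q$, then $\map(B(Q/K),BX)\to\map(BQ,BX)$ is an equivalence onto the union of the components of those $a$ with $K\leq\ker a$.
\item[(iii)] If $\ker a=1$, the homotopy fibre $X/Q$ of $a$ has finite mod $p$ cohomology.
\end{enumerate}
\end{proposition}

We also use that, for a finite group $H$ and a finite $p$-group $Q$, the natural map
\begin{equation}\label{mislin}
\Hom(Q,H)/H\longrightarrow[BQ,(BH)\cp]
\end{equation}
is a bijection \cite{Mi}, where $H$ acts by conjugation.

\begin{lemma}\label{compact}
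Let $R$ be discrete $p$-toral and let $Q$ be the union of finite groups $Q_0\leq Q_1\leq\cdots$. Suppose given nonempty sets $\mathcal R_n\subset\Hom(Q_n,R)$, stable under conjugation in $R$, such that restriction maps $\mathcal R_{n+1}$ into $\mathcal R_n$. Then some homomorphism $Q\to R$ restricts to an element of $\mathcal R_n$ for every $n$.
\end{lemma}

\begin{proof}
The sets $\mathcal R_n/R$ are finite and nonempty, so there is a compatible family of conjugacy classes. Choose representatives one after the other, conjugating each so that it extends the previous one.
\end{proof}

\begin{lemma}\label{fibres}
Let $W\to W'$ be a mod $p$ equivalence of spaces over a connected space $B$, and suppose that $\pi=\pi_1B$ is a finite $p$-group. Then the induced map of homotopy fibres is a mod $p$ equivalence.
\end{lemma}

\begin{proof}
Otherwise, let $M$ be the lowest nonzero relative mod $p$ homology group of the fibres. By the Serre spectral sequence, $H_0(\pi;M)$ is a relative homology group of $(W',W)$, hence zero. Since the augmentation ideal of $\Fp[\pi]$ is nilpotent, $M=0$, a contradiction.
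\end{proof}

\subsection{Sequential realizability}\label{seq}

For a finite group $H$ with Sylow $p$-subgroup $P$, let $\F_P(H)$ be the category of subgroups of $P$ and homomorphisms induced by conjugation in $H$.

\begin{definition}[\cite{BLO3}]
A fusion system $\F$ over a discrete $p$-toral group $S$ is \emph{sequentially realizable} if $S$ is the union of finite subgroups $S_0\leq S_1\leq\cdots$, and there are finite groups $H_i$ with Sylow subgroups $S_i$ such that the systems $\F_i=\F_{S_i}(H_i)$ satisfy:
\begin{enumerate}
\item[(i)] $\F_0\subset\F_1\subset\cdots\subset\F$;
\item[(ii)] every morphism of $\F$ between finite subgroups lies in some $\F_i$.
\end{enumerate}
\end{definition}

Call a connected $p$-compact group \emph{exotic} if its Weyl group is irreducible and not defined over $\Q$. A \emph{linear torsion group} is a torsion subgroup of $GL_n(k)$ for a field $k$ of characteristic different from $p$. Such a group is locally finite.

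\begin{theorem}[Broto, Levi and Oliver {\cite[Section 7]{BLO3}}]\label{blo}
Let $X$ be an exotic $p$-compact group whose Weyl group $W$ has order divisible by $p$. If $W$ is in the list $(*)$, then the fusion system of $X$ is not sequentially realizable. Otherwise it is the fusion system of a linear torsion group.
\end{theorem}

The second case consists of the groups $G(m,1,n)$ and $G(m,2,n)$, of $G_{12}$ at $p=3$ and of $G_{31}$ at $p=5$.

\subsection{Telescopes and locally finite groups}

\begin{lemma}\label{reform}
A $p$-compact group $X$ is a telescope of finite groups if and only if there is a mod $p$ equivalence $B\Gamma\to BX$ with $\Gamma$ locally finite. The group $\Gamma$ can be taken countable.
\end{lemma}

\begin{proof}
The telescope of the $BG_i$ is equivalent to $B\Gamma$, where $\Gamma=\colim G_i$ is countable and locally finite. If $(B\Gamma)\cp\simeq BX$, then $(B\Gamma)\cp$ is $p$-complete, so $B\Gamma\to(B\Gamma)\cp$ is a mod $p$ equivalence \cite[I.5.2]{BK}.

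Conversely, let $B\Gamma\to BX$ be a mod $p$ equivalence. Then $H_*(\Gamma;\Fp)$ is countable, so it is the image of the homology of a countable subgroup. Enlarge this to a countable subgroup in whose homology the kernel dies, and repeat. The union is a countable subgroup with the same mod $p$ homology as $\Gamma$. Now write it as an increasing union of finite groups.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, assuming Theorem~\ref{general}]
By the classification of connected $p$-compact groups \cite{AGMV,AG},
\[
BX\simeq (BG)\cp\times BX_1\times\dots\times BX_k
\]
with $G$ a compact connected Lie group and each $X_j$ exotic. The factors of the Weyl group of $G$ are rational, so they are not in $(*)$.

Suppose that $X$ is a telescope, and take $B\Gamma\to BX$ as in Lemma~\ref{reform} with $\Gamma$ countable. The completion of $B\Gamma\to BX\to BX_j$ has a right inverse. By Theorem~\ref{general} the fusion system of $X_j$ is sequentially realizable. All groups in $(*)$ have order divisible by $p$, so by Theorem~\ref{blo} the Weyl group $W_j$ of $X_j$ is not one of them.

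Suppose conversely that no $W_j$ is in $(*)$. A product of telescopes is a telescope, so we treat each factor separately. For $G$ we use \cite{FM}. If $p$ does not divide $|W_j|$, then $BX_j$ is the completed classifying space of $(\Z/p^\infty)^r\rtimes W_j$ \cite{CE,AGMV}. In the remaining case, $X_j$ has the fusion system of a linear torsion group $\Gamma_j$. Both $BX_j$ and $(B\Gamma_j)\cp$ are classifying spaces for this fusion system \cite[Theorems 10.7 and 8.10]{BLO2}, and such a classifying space is unique \cite{LL}. Thus $(B\Gamma_j)\cp\simeq BX_j$, and we conclude by \cite[I.5.2]{BK} and Lemma~\ref{reform}.
\end{proof}

\begin{remark}\label{disc}
If any $p$-compact group $X$ is a telescope of finite groups, then so is its identity component. This follows from Lemma~\ref{fibres}, applied to $B\Gamma\to BX$ over $B\pi_1BX$.
\end{remark}

\section{Proof of Theorem~\ref{general}}

\subsection{Notations and summary of the proof}

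We fix $X$, $\Gamma$ and $f$ as in the theorem. Write $\Gamma$ as a union of finite subgroups $G_0\leq G_1\leq\cdots$, and choose Sylow $p$-subgroups $P_i\leq G_i$ with $P_i\leq P_{i+1}$.

For a finite $p$-subgroup $Q\leq\Gamma$, put $K_Q=\ker(f|_{BQ})$. By Proposition~\ref{facts}(i),
\begin{equation}\label{kernels}
K_R=R\cap K_Q\quad(R\leq Q),\qquad K_{gQg^{-1}}=gK_Qg^{-1}\quad(g\in\Gamma).
\end{equation}
Hence $K_i:=K_{P_i}$ is \emph{strongly closed} in $P_i$: none of its elements is conjugate in $G_i$ to an element of $P_i\setminus K_i$. Put
\[
S_i=P_i/K_i,\qquad H_i=N_{G_i}(K_i)/K_i,\qquad \F_i=\F_{S_i}(H_i).
\]
Then $S_i$ is a Sylow subgroup of $H_i$, and $S_i\leq S_{i+1}$ by \eqref{kernels}. We shall show that the $\F_i$ exhaust $\F$.

There need not be any homomorphism from $G_i$ to $H_i$, or from $H_i$ to $H_{i+1}$. We therefore work with spaces, in four steps.
\begin{itemize}
\item In Section~\ref{divide} we factor $f$ through the colimit $Y$ of a sequence of spaces $Y_i$, obtained from the $BG_i$ by dividing out all the kernels.
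\item In Section~\ref{identify} we show that $(Y_i)\cp\simeq(BH_i)\cp$.
\item In Sections~\ref{bounds} and \ref{limit} we show that the fibres of the maps $Y_i\to BX$ have uniformly bounded cohomology, and deduce that maps from $BQ$ to $Y\cp$ come from a finite stage. By Theorem~\ref{circle}, this would be false for $B\Gamma$ in place of $Y$.
\item In Section~\ref{recover} we apply this to the right inverse of $f\cp$.
\end{itemize}

\subsection{Dividing out the kernels}\label{divide}

Let $G\leq\Gamma$ be finite, and let $U$ be a finite $G$-set whose isotropy groups $G_u$ are $p$-groups. Write $K_u=K_{G_u}$. Let $B_GU$ be the nerve of the action groupoid of $U$. Let $\bar B_GU$ be the nerve of the groupoid with object set $U$ in which the morphisms $u\to u'$ are the cosets $gK_u$ with $gu=u'$. By \eqref{kernels}, composition is well defined and $\bar B_GU$ is functorial for inclusions of subgroups and equivariant maps. Up to equivalence, the projection $B_GU\to\bar B_GU$ is the disjoint union over the orbits of the maps $BG_u\to B(G_u/K_u)$.

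For a Sylow $p$-subgroup $P$ of $G$, the powers of $E=G/P$ form a simplicial $G$-set with contractible realization. We put
\[
\widetilde Y(G,P)=\bigl|[n]\mapsto B_G(E^{n+1})\bigr|,\qquad
Y(G,P)=\bigl|[n]\mapsto \bar B_G(E^{n+1})\bigr| .
\]
The natural map $\widetilde Y(G,P)\to BG$ is an equivalence. Define
\[
Y_i=Y(G_i,P_i),\qquad Y=\colim_i Y_i,\qquad \widetilde Y=\colim_i\widetilde Y(G_i,P_i)\simeq B\Gamma .
\]
The projections give a map $q\colon B\Gamma\to Y$. The coset $P_i$ is an object of $\bar B_{G_i}(G_i/P_i)$ with automorphism group $S_i$. This gives maps $j_i\colon BS_i\to Y_i$, compatible as $i$ varies.

\begin{proposition}\label{factor}
There is a map $\bar f\colon Y\to BX$ with $\bar fq\simeq f$. Each map $\bar fj_i\colon BS_i\to BX$ has trivial kernel.
\end{proposition}

\begin{proof}
The map $\widetilde Y\to Y$ is the homotopy colimit of a map $D\to\bar D$ of diagrams indexed by $\mathbb N\times\Delta^{\mathrm{op}}$. At each object $\alpha$, the map $D(\alpha)\to\bar D(\alpha)$ is a finite disjoint union of maps $BQ\to B(Q/K_Q)$.

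Let $M(\alpha)\subset\map(D(\alpha),BX)$ be the component of the restriction of $f$, and let $\bar M(\alpha)$ be its preimage in $\map(\bar D(\alpha),BX)$. These are subfunctors. By Proposition~\ref{facts}(ii), each map $\bar M(\alpha)\to M(\alpha)$ is an equivalence, so $\operatorname{holim}\bar M\to\operatorname{holim}M$ is an equivalence. The map $f$ is a point of $\operatorname{holim}M$, and a lift of this point is the required map $\bar f$.

The composite of $\bar fj_i$ with $BP_i\to BS_i$ is $f|_{BP_i}$, whose kernel is exactly $K_i$. This proves the second assertion.
\end{proof}

\subsection{The spaces $Y_i$}\label{identify}

In this section we drop the index $i$ from $G_i$, $P_i$, $K_i$, $H_i$, and put $N=N_G(K)$.

For the $N$-sets $(N/P)^{n+1}$ we have $K_u=K$ at every point $u$. Hence $\bar B_N((N/P)^{n+1})$ is the nerve of the action groupoid of $H$ on $(H/S_i)^{n+1}$, and $Y(N,P)\simeq BH$. The inclusion $N\leq G$ thus gives a map $BH\to Y_i$, which extends $j_i$.

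\begin{proposition}\label{BH}
The map $BH_i\to Y_i$ is a mod $p$ equivalence.
\end{proposition}

A comparable quotient of $(BG)\cp$ appears in the work of Flores and Foote \cite{FF}, where it rests on their classification of strongly closed subgroups. We use instead a transfer argument of the kind introduced by Jackowski and McClure \cite{JM}.

For a $G$-set $U$ as in Section~\ref{divide}, write $M(U)=H^*(\bar B_GU)$.

\begin{lemma}\label{transfer}
Every $G$-map $\pi\colon U\to U'$ between such $G$-sets has a transfer $\tr_\pi\colon M(U)\to M(U')$, with the following properties.
\begin{enumerate}
\item[(i)] If all fibres of $\pi$ have $e$ elements, then $\tr_\pi\pi^*$ is multiplication by $e$.
\item[(ii)] Let $\beta\colon W'\to U'$ be a $G$-map, and let $\pi'\colon W\to W'$ and $\beta'\colon W\to U$ be the projections of $W=W'\times_{U'}U$. Then $\beta^*\tr_\pi=\tr_{\pi'}\beta'^*$.
\end{enumerate}
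\end{lemma}

\begin{proof}
Let $\mathcal L_\pi$ be the local system on $\bar B_GU'$ whose value at $u'$ is the space of $K_{u'}$-invariant functions $\pi^{-1}(u')\to\Fp$. For $\pi(u)=u'$, the group $G_u/K_u$ is a subgroup of $G_{u'}/K_{u'}$ by \eqref{kernels}. Its coset space is the set of $K_{u'}$-orbits in $G_{u'}u$. So Shapiro's lemma gives
\[
M(U)\cong H^*(\bar B_GU';\mathcal L_\pi).
\]
Let $\tr_\pi$ be induced by the map $\mathcal L_\pi\to\Fp$ which sums a function over \emph{all the points} of the fibre.

The map $\pi^*$ is induced by the inclusion of the constant functions, and (i) follows. In (ii), the fibres $\pi'^{-1}(w')$ and $\pi^{-1}(\beta w')$ are the same set, and $K_{w'}\leq K_{\beta w'}$. This gives an inclusion $\beta^*\mathcal L_\pi\subset\mathcal L_{\pi'}$. It induces $\beta'^*$ under the Shapiro isomorphisms, and it commutes with summation.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{BH}]
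The cohomology spectral sequence of the simplicial space defining $Y(G,P)$ has as its $E_1$-term the complex
\[
C^n=M(E^{n+1}),\qquad \delta=\sum_k(-1)^kd_k^*,
\]
where $d_k$ omits the $k$-th coordinate. For $n\geq1$, let $t\colon C^n\to C^{n-1}$ be the transfer along $d_0$. On $C^n$ with $n\geq1$, Lemma~\ref{transfer} gives
\[
td_0^*=|E|,\qquad td_k^*=d_{k-1}^*t\quad(1\leq k\leq n+1).
\]
Thus $t\delta+\delta t=|E|$, which is prime to $p$. The complex is exact in positive degrees, and
\[
H^*Y(G,P)\cong\ker(\delta\colon C^0\to C^1)\subset H^*(BS_i).
\]

The orbits of $E\times E$ describe this kernel. It consists of the classes $c$ such that, for each $g\in G$ and $Q=P\cap g^{-1}Pg$, the two homomorphisms $Q/K_Q\to P/K$ induced by inclusion and by conjugation by $g$ pull $c$ back to the same class. The same description holds for $N$, and there it gives the $H$-stable elements.

By Lemma~\ref{frattini}, the homomorphism $Q/K_Q\to P/K$ induced by any $g\in G$ is a conjugation by an element of $H$. So the kernels for $G$ and for $N$ are equal.
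\end{proof}

Together with \eqref{mislin}, the proposition gives a homotopical description of $\F_i$. For a homomorphism $\varphi\colon Q\to Q'$ between subgroups of $S_i$,
\begin{equation}\label{criterion}
\varphi\in\F_i\iff j_i\circ B\varphi\simeq j_i|_{BQ}\ \text{ as maps to }(Y_i)\cp .
\end{equation}
In particular $\F_i\subset\F_{i+1}$.

\subsection{Uniform bounds}\label{bounds}

Say that a graded vector space is \emph{$d$-small} if it has total dimension at most $d$ and vanishes above degree $d$. Let $\Phi_i$ and $\Phi_\infty$ be the homotopy fibres of $Y_i\to BX$ and $Y\to BX$. Then $\Phi_\infty\simeq\hocolim_i\Phi_i$.

\begin{lemma}\label{small}
There is a $d$ such that $H^*\Phi_i$ is $d$-small for all $i\leq\infty$. Moreover $\Phi_i$ is connected for all large $i$ and for $i=\infty$.
\end{lemma}

\begin{proof}
Let $i<\infty$. By Proposition~\ref{BH} and Lemma~\ref{fibres}, $\Phi_i$ has the cohomology of the fibre of $BH_i\to BX$. The fibre $X/S_i$ of $\bar fj_i$ is a covering of the latter, of degree prime to $p$. Hence $H^*\Phi_i$ embeds in $H^*(X/S_i)$.

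By Propositions~\ref{facts} and \ref{factor}, $S_i$ embeds in $S$ and $H^*(X/S_i)$ is finite. Let $m$ be its top degree. There is a fibration sequence $X\to X/S_i\to BS_i$, so $H^*X\cong H^*(X/S_i;\Fp[S_i])$. The kernel of the augmentation $\Fp[S_i]\to\Fp$ has a finite filtration with trivial quotients, so $X/S_i$ has no cohomology in degree $m+1$ with these coefficients. Therefore $H^mX$ maps onto $H^m(X/S_i)$, and $m$ is at most the top degree of $H^*X$.

The Serre spectral sequence gives
\[
\dim H^n(X/S_i)\leq\dim H^*X\cdot\sum_{a\leq n}\dim H^a(BS_i).
\]
Each $S_i$ has an abelian normal subgroup of bounded rank and bounded index, since it embeds in $S$. So for fixed $n$ the right-hand side is bounded independently of $i$. This gives $d$ for finite $i$. The bound passes to $\Phi_\infty$, whose homology is the colimit.

Finally, $\pi_1Y\to\pi_1BX$ is onto. Otherwise its image lies in a normal subgroup of index $p$, and some essential map $x\colon BX\to B\Z/p$ has $xf$ null. Then $xf\cp$ is null, which is impossible as $f\cp$ has a right inverse. Since $\pi_1BX$ is finite, $\pi_1Y_i\to\pi_1BX$ is onto for large $i$.
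\end{proof}

We discard finitely many initial terms, so that all the $\Phi_i$ are connected.

\subsection{Passing to the limit}\label{limit}

\begin{proposition}\label{colimit}
For every finite $p$-group $Q$, the map
\[
\colim_i\,[BQ,(Y_i)\cp]\longrightarrow[BQ,Y\cp]
\]
is a bijection.
\end{proposition}

The $T$-functor does not commute with inverse limits in general. The point is that for spaces of bounded dimension, the cohomology of the homotopy fixed points can be read off from a single degree of equivariant cohomology.

A space is \emph{$p$-finite} if it has finitely many components, each with finitely many nontrivial homotopy groups, all of them finite $p$-groups. A \emph{$Q$-tower} is a tower $\Psi=(\cdots\to\Psi(2)\to\Psi(1))$ of $p$-finite spaces with $Q$-action. We put
\[
H^*\Psi=\colim_sH^*\Psi(s),\qquad H^*_Q\Psi=\colim_sH^*(\Psi(s)_{hQ}).
\]
Homotopy fixed points are taken levelwise, and they are again $p$-finite.

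Let $V=\Z/p$ and let $u\in H^2BV$ be nonzero. For a $V$-tower $\Psi$ one has $H^*(\Psi^{hV})\cong\mathrm{Fix}(H^*_V\Psi)$, where $\mathrm{Fix}$ is the relative form of $T$. This holds at each level by Lannes \cite[Chapter 4]{La} and Morel \cite{Mo}, and $\mathrm{Fix}$ commutes with colimits. If $H^*\Psi$ is finite, then $H^*_V\Psi$ is finitely generated over $H^*BV$. The algebraic Smith theory of Dwyer and Wilkerson \cite{DW1} and of Lannes and Zarati \cite{LZ} then gives the following localization theorem.

\begin{theorem}\label{smith}
If $\Psi$ is a $V$-tower with $H^*\Psi$ finite, then $H^*(\Psi^{hV})$ is finite, and the evaluation map
\[
H^*_V\Psi\longrightarrow H^*BV\otimes H^*(\Psi^{hV})
\]
becomes an isomorphism after inverting $u$.
\end{theorem}

\begin{lemma}\label{continuity}
Let $\Psi_0\to\Psi_1\to\cdots\to\Psi_\infty$ be a diagram of $Q$-towers. Suppose that
\begin{enumerate}
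\item[(a)] for some $d$, all the $H^*\Psi_i$ with $i\leq\infty$ are $d$-small, and
\item[(b)] $H^*\Psi_\infty\to\lim_iH^*\Psi_i$ is an isomorphism.
\end{enumerate}
Then the towers $\Psi_i^{hQ}$ also satisfy \textup{(a)} and \textup{(b)}.
\end{lemma}

\begin{proof}
If $Q_0$ is normal of index $p$ in $Q$, then $\Psi^{hQ}\simeq(\Psi^{hQ_0})^{hQ/Q_0}$. By induction we may assume that $Q=V$.

Let $\Psi$ be a $V$-tower with $d$-small cohomology. The class $u$ is the Euler class of a faithful character of $V$. The associated circle bundle $(S^1\times\Psi)_{hV}$ fibres over $S^1/V$ with fibre $\Psi$, so its cohomology vanishes above degree $d+1$. By the Gysin sequence, $u\colon H^n_V\Psi\to H^{n+2}_V\Psi$ is bijective for $n\geq d+1$. So inverting $u$ does not change $H_V^{d+1}\Psi$.

The ring $H^*BV[u^{-1}]$ is one-dimensional in each degree. Theorem~\ref{smith} therefore says that the composite
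\[
H_V^{d+1}\Psi\longrightarrow\bigoplus_{k\leq d+1}H^k(\Psi^{hV})\subset\bigoplus_{k\geq0}H^k(\Psi^{hV})
\]
is bijective. Thus $H^*(\Psi^{hV})$ vanishes above degree $d+1$ and is naturally isomorphic to $H^{d+1}_V\Psi$. By the Serre spectral sequence, the dimension of the latter is at most $\dim H^*\Psi$. So $H^*(\Psi^{hV})$ is $(d+1)$-small, which proves (a).

Inverse limits of finite-dimensional vector spaces are exact. Comparing Serre spectral sequences, we get $H^{d+1}_V\Psi_\infty\cong\lim_iH^{d+1}_V\Psi_i$. By the natural isomorphism just found, this is (b).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{colimit}]
Write $Y_\infty=Y$. Fix a map $a\colon BQ\to BX$. For $i\leq\infty$, the homotopy pullback of $Y_i\to BX$ along $EQ\to BQ\to BX$ is a model for $\Phi_i$ with an action of $Q$, natural in $i$.

The finite $p$-group $\pi_1BX$ acts nilpotently on the mod $p$ homology of $\Phi_i$. By the fibre lemma \cite[II.5.1]{BK}, the fibre of $(Y_i)\cp\to BX$ is $(\Phi_i)\cp$. Hence the space $L_i(a)$ of lifts of $a$ to $(Y_i)\cp$ is $((\Phi_i)\cp)^{hQ}$.

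Let $\Psi_i(s)$ be the $s$-th Postnikov section of the $s$-th stage of the Bousfield--Kan tower of $\Phi_i$. Since $H^*\Phi_i$ is finite, $\Psi_i$ is a $Q$-tower with $H^*\Psi_i\cong H^*\Phi_i$ and with homotopy limit $(\Phi_i)\cp$ \cite[Chapter III]{BK}. By Lemma~\ref{small}, these towers satisfy the hypotheses of Lemma~\ref{continuity}.

Now $L_i(a)$ is the homotopy limit of $\Psi_i^{hQ}$. All homotopy groups in this tower are finite, so $\pi_0L_i(a)=\lim_s\pi_0(\Psi_i(s)^{hQ})$. The ring $H^0(\Psi_i^{hQ})$ consists of the continuous functions on this profinite set. By Lemma~\ref{continuity} the set is finite, and dualizing (b) in degree $0$ gives
\[
\colim_i\pi_0L_i(a)\cong\pi_0L_\infty(a).
\]
The part of $[BQ,(Y_i)\cp]$ lying over the class of $a$ is the set of orbits of $\pi_1(\map(BQ,BX),a)$ on $\pi_0L_i(a)$. Taking orbits commutes with colimits, and the proposition follows.
\end{proof}

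\subsection{Recovering the fusion system}\label{recover}

Let $S_\infty=\bigcup_iS_i$ and let $j\colon BS_\infty\to Y\cp$ be induced by the $j_i$. By Proposition~\ref{facts}(i) and Lemma~\ref{compact}, there is a homomorphism $\rho\colon S_\infty\to S$ with $\iota\circ B\rho|_{BS_i}\simeq\bar fj_i$ for all $i$. It is injective by Proposition~\ref{factor}, and we use it to regard $S_\infty$ as a subgroup of $S$. Composing the homotopies in \eqref{criterion} with $\bar f\cp$ shows that
\[
\F_0\subset\F_1\subset\cdots\subset\F .
\]
The right inverse of $f\cp$, followed by $q\cp$, is a map $s\colon BX\to Y\cp$ with $\bar f\cp\circ s\simeq\mathrm{id}$.

\medskip
\noindent\textbf{First step.} We show that $S_\infty=S$.

For a finite subgroup $Q\leq S$, let $\mathcal R(Q)$ be the set of homomorphisms $\sigma\colon Q\to S_\infty$ with $j\circ B\sigma\simeq s\iota|_{BQ}$. By Proposition~\ref{colimit}, the map $s\iota|_{BQ}$ factors through some $(Y_i)\cp\simeq(BH_i)\cp$. By \eqref{mislin} and Sylow's theorem it comes from a homomorphism to $S_i$, so $\mathcal R(Q)$ is not empty. These sets are stable under restriction and under conjugation in $S_\infty$. Lemma~\ref{compact} provides $\sigma\colon S\to S_\infty$ such that
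\begin{equation}\label{sigma}
j\circ B\sigma|_{BQ}\simeq s\iota|_{BQ}\qquad\text{for every finite } Q\leq S .
\end{equation}

Composing with $\bar f\cp$ gives $\iota\circ B\sigma|_{BQ}\simeq\iota|_{BQ}$. By Proposition~\ref{facts}(i), the restriction of $\sigma$ to each finite subgroup is a morphism of $\F$. In particular $\sigma$ is an injective endomorphism of $S$. The chain $S\geq\sigma S\geq\sigma^2S\geq\cdots$ stabilizes, so $\sigma$ is an automorphism. Its image lies in $S_\infty$, hence $S_\infty=S$.

\medskip
\noindent\textbf{Second step.} Let $\varphi\colon Q\to Q'$ be a morphism of $\F$ between finite subgroups. We show that it lies in some $\F_i$.

Put $R=\sigma^{-1}Q$. The homomorphism $\psi=\sigma^{-1}\varphi\sigma\colon R\to\sigma^{-1}Q'$ is a composite of morphisms of $\F$, so $\iota\circ B\psi\simeq\iota|_{BR}$. Using \eqref{sigma} twice, we get
\[
j\circ B(\varphi\sigma|_R)=j\circ B(\sigma\psi)\simeq s\iota\circ B\psi\simeq s\iota|_{BR}\simeq j\circ B(\sigma|_R).
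\]
As $\sigma$ maps $R$ isomorphically onto $Q$, this means that $j\circ B\varphi\simeq j|_{BQ}$ in $Y\cp$. By Proposition~\ref{colimit}, the two maps are already homotopic in some $(Y_i)\cp$. Then $\varphi\in\F_i$ by \eqref{criterion}.

Thus $\F$ is sequentially realized by the subquotients $H_i$ of $\Gamma$, and Theorem~\ref{general} is proved.\qed

\begin{remark}
The argument also applies when $BX$ is replaced by the classifying space of a saturated fusion system $\F$ over a finite $p$-group. Parts (i) and (ii) of Proposition~\ref{facts} hold there by \cite{BLO1}. The sequences $S_i$ and $\F_i$ are then eventually constant, so $Y_i\to Y$ is a mod $p$ equivalence for large $i$, and Sections~\ref{bounds} and \ref{limit} are not needed. The conclusion is that $\F=\F_i$ for large $i$. So an exotic $p$-local finite group is never a telescope of finite groups.
\end{remark}

\section{Proof of Theorem~\ref{circle}}\label{example}

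Call a pair $(G,z)$ \emph{rootless} if $z$ is a central element of order $p$ in the group $G$, and no $x\in G$ satisfies $x^p\in\langle z\rangle\setminus\{1\}$.

\begin{lemma}\label{binate}
Let $(G,z)$ be rootless with $G$ finite. There are a finite group $G'\geq G$ with $(G',z)$ rootless, a homomorphism $\phi\colon G\to G'$ and an element $v\in G'$ such that $g=v\phi(g)v^{-1}\phi(g)^{-1}$ for all $g\in G$.
\end{lemma}

\begin{proof}
Identify $G$ with the first factor of $G\times G$, and put $\phi(g)=(1,g)$. Let $\Pi$ be the HNN extension of $G\times G$ with stable letter $v$ and relations
\[
v\,(z^a,g)\,v^{-1}=(z^ag,g)\qquad(a\in\Z/p,\ g\in G).
\]
The required identity holds in $\Pi$, and $z$ is central in $\Pi$. We use the following facts from \cite{Se}. The group $\Pi$ acts without inversion on a tree, with vertex stabilizers the conjugates of $G\times G$. Every element of finite order fixes a vertex. There is a torsion-free normal subgroup $F$ of finite index. It follows that $(\Pi,z)$ is rootless. We look for a finite quotient that is still rootless.

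Consider the finitely many subgroups $\Lambda\leq\Pi$ that contain $F$ and $z$ and for which $\Lambda/F$ is cyclic of order $p^2$. A vertex stabilizer in $\Lambda$ contains $z$ and embeds in $\Lambda/F$. Since $(\Pi,z)$ is rootless, it equals $\langle z\rangle$. So $\Lambda/\langle z\rangle$ acts freely on the tree and is a free group. Hence $\Lambda=\langle z\rangle\times F_\Lambda$ for some subgroup $F_\Lambda$, which has finite index in $\Pi$.

Choose a normal subgroup $F'$ of finite index in $\Pi$ that is contained in $F$ and in every $F_\Lambda$. Put $G'=\Pi/F'$; it contains $G\times G$. Suppose that $x^p\in z^aF'$ with $a\neq0$. Then $\Lambda=\langle x\rangle F$ is one of the subgroups above, so $x^p\in F_\Lambda$. But $z^aF'$ does not meet $F_\Lambda$. Thus $(G',z)$ is rootless.
\end{proof}

Start from $G=\langle z\rangle$, apply the lemma repeatedly, and let $N$ be the union. It is countable and locally finite, and $(N,z)$ is rootless. The identity in the lemma says that $N$ is \emph{binate}, and binate groups are acyclic by a theorem of Berrick \cite{Be}.

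Let $\zeta\in\Z/p^\infty$ have order $p$, and put
\[
\Gamma=(N\times\Z/p^\infty)/\langle(z,\zeta^{-1})\rangle .
\]
The projection $\theta\colon\Gamma\to(\Z/p^\infty)/\langle\zeta\rangle\cong\Z/p^\infty$ has kernel $N$. It is therefore a homology isomorphism, and $(B\Gamma)\cp\simeq(BS^1)\cp$. Write $\Gamma$ as an increasing union of finite groups $G_i$.

Every element of order $p$ of $\Gamma$ lies in $\ker\theta$. Indeed, if such an element is represented by $(x,b)$ with $b\notin\langle\zeta\rangle$, then $(x^p,b^p)$ is a nontrivial power of $(z,\zeta^{-1})$. This would give $x^p\in\langle z\rangle\setminus\{1\}$.

By \eqref{mislin}, any map $B\Z/p\to(BG_i)\cp$ is induced by a homomorphism. Its composite with the map to $(BS^1)\cp$ is therefore null-homotopic. This proves Theorem~\ref{circle}.\qed

\appendix
\section{Strongly closed subgroups and fusion in the quotient}

The following lemma is a known fact about quotients of fusion systems; see Craven \cite[Chapter 5]{Cr}. We include a proof for groups.

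\begin{lemma}\label{frattini}
Let $P$ be a Sylow $p$-subgroup of a finite group $G$, and let $K\leq P$ be strongly closed. Suppose that $Q\leq P$ and $gQg^{-1}\leq P$. Then there is an $n\in N_G(K)$ such that
\[
gxg^{-1}K=nxn^{-1}K\qquad\text{for all }x\in Q .
\]
\end{lemma}

\begin{proof}
We use downward induction on $|Q\cap K|$. This number is preserved by conjugations between subgroups of $P$, and the conclusion is stable under restriction and composition of such conjugations. By Alperin's fusion theorem, we may therefore assume that $g\in N_G(Q)$ and that $N_P(Q)$ is a Sylow subgroup of $N_G(Q)$.

If $K\leq Q$, then $g$ normalizes $K$ and we take $n=g$. Otherwise $Q$ is a proper subgroup of the $p$-group $QK$, so $N_K(Q)$ is not contained in $Q$.

Let $L$ be the kernel of the action of $N_G(Q)$ on $Q/(Q\cap K)$. We have $[N_K(Q),Q]\leq Q\cap K$, so $K\cap L=N_K(Q)$. The group $P\cap L$ is a Sylow subgroup of $L$. By the Frattini argument, $g=lh$ where $l\in L$ and $h$ normalizes both $Q$ and $P\cap L$.

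Since $K$ is strongly closed, $h$ normalizes $K\cap L$, and hence also $Q'=Q\,N_K(Q)$. As $|Q'\cap K|>|Q\cap K|$, the induction hypothesis applies to $Q'$ and $h$. This finishes the proof, because $gxg^{-1}K=hxh^{-1}K$ for all $x\in Q$.
\end{proof}

\end{document}
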